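\documentclass[a4paper,11pt]{article}
\title{Equilateral Sets in the Banach--Mazur Compactum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BM}{\mathcal{BM}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
We prove that for each $n\ge 2$ the largest family of $n$-dimensional normed
spaces with all mutual Banach--Mazur distances equal to $1+\eps$ has
$\exp(\Theta(\eps^{-(n-1)/2}))$ members as $\eps\to0$. This answers a question
raised by Grundbacher and Kobos. In fact the Banach--Mazur compactum contains
isometric cubes of $\ell_\infty^k$ with $k$ of the largest possible order, and
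hence a rescaled copy of every finite metric space. We also find, for each
fixed distance, equilateral sets of size doubly exponential in $n$.
\end{abstract}

\section*{Introduction}

The Banach--Mazur distance of two $n$-dimensional real normed spaces $X,Y$ is
the infimum $d(X,Y)$ of $\|T\|\,\|T^{-1}\|$ over all isomorphisms $T:X\to Y$.
The isometry classes of these spaces, with the metric $\log d$, form a compact
space $\BM_n$. Given $r>1$, we call $S\subseteq\BM_n$ $r$-equilateral
(resp.\ $r$-separated) if any two distinct members of $S$ satisfy $d(X,Y)=r$
(resp.\ $d(X,Y)\ge r$). Let $e_n(r)$ be the largest size of an $r$-equilateral
subset of $\BM_n$.

Much is known about separated sets. For fixed $n\ge2$, Bronshtein
\cite{B1,B2} showed that the largest $(1+\eps)$-separated set has
$\exp(\Theta(\eps^{-(n-1)/2}))$ elements. For fixed $r$ the corresponding
number is doubly exponential in $n$, see Pisier \cite{P}; for distances growing
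with $n$ see \cite{G} and \cite{LRT}. Equilateral sets are harder to produce,
since every distance has to be computed exactly. Kobos and Swanepoel \cite{KS}
constructed arbitrarily large ones in $\BM_2$; along a sequence $\eps\to0$
their size is $\exp(c\eps^{-1/2})$, which is the optimal order in the plane.
Grundbacher and Kobos \cite{GK} lifted these sets to higher dimensions, where
the size remains $\exp(c\eps^{-1/2})$. At the end of \cite{GK} they raise the
question whether Bronshtein's order is attained by equilateral sets when
$n\ge3$, and point out that lifting cannot achieve this.

Here we answer this question affirmatively, for every $n\ge2$ and every small
$\eps$. There are two sections. The first begins with a test, in terms of
orthonormal bases, which shows that the identity map is an optimal isomorphism
between two norms. With it we embed the cube
$[0,\delta]^k\subseteq\ell_\infty^k$ isometrically in $\BM_n$, where
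$k=\lfloor c_n\delta^{-(n-1)/2}\rfloor$ (Theorem 1). The vertices of this cube
give the order of $\log e_n(1+\eps)$ (Corollary 1). It also follows that
$\BM_n$ contains every finite metric space after rescaling (Corollary 2).

The second section treats all dimensions and distances together. Random bases
yield isometric cubes of prescribed side (Theorem 2). In particular
$e_n(r)\ge\exp(\exp(n/8r))$ for $2\le r\le n/(100\log n)$ (Corollary 3).
Finally we estimate $e_n(1+\eps)$ from both sides, uniformly in $n$
(Theorem 3).

The unit balls that we use are Euclidean balls with caps cut off. Bodies of
this kind are classical in lower bounds for entropy, see \cite{B1}, and planar
ones are used in \cite{KS}. Combining a random construction with a net of
operators, as we do in the second section, is the method of Gluskin \cite{G};
see also \cite{LRT} and \cite{P}.

Throughout, $n\ge2$. We write $|\cdot|$ and $\ip{\cdot}{\cdot}$ for the
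Euclidean norm and inner product of $\R^n$, $B$ for the Euclidean unit ball,
$e_1,\dots,e_n$ for the standard basis, and $\sigma$ for the invariant
probability measure on the sphere $S^{n-1}$. Cubes carry the supremum metric
and logarithms are natural.

\section*{Linked norms and cubes in a fixed dimension}

Our first task is to bound the norm of an arbitrary isomorphism from below
without any loss. The next definition reduces this to a condition on orthogonal
maps.

\begin{defn}
Let $X=(\R^n,\|\cdot\|_X)$, $Y=(\R^n,\|\cdot\|_Y)$ and $t>0$. We say that $X$
is \underline{$t$-linked} to $Y$ if for every $O\in O(n)$ there are an
orthonormal basis $u_1,\dots,u_n$ and a number $s>0$ such that
\begin{enumerate}
\item $\|z\|_Y\ge s|\ip{z}{u_i}|$ for all $z\in\R^n$ and $i\le n$, and
\item $\prod_{i=1}^n\|Ou_i\|_X\le (s/t)^n$.
\end{enumerate}
\end{defn}

Thus $Y$ is large on some basis while $X$ is small on the rotated basis. The
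name is borrowed from the linked families of Mercourakis and Vassiliadis
\cite{MV}, which certify an exact distance in $C(K)$ by a point at which one
function is largest and the other is smallest.

\begin{lemm}
If $X$ is $t$-linked to $Y$, then $\|T:X\to Y\|\ge t|\det T|^{1/n}$ for every
invertible $T$. If moreover $Y$ is $t'$-linked to $X$, then $d(X,Y)\ge tt'$.
\end{lemm}

\begin{proof}
By the polar decomposition there is $O\in O(n)$ such that $P=TO$ is symmetric
and positive definite. Take $u_1,\dots,u_n$ and $s$ as in Definition 1 for this
$O$. For each $i$,
\[
\|T\|\,\|Ou_i\|_X\ge\|Pu_i\|_Y\ge s\ip{Pu_i}{u_i}.
\]
Hadamard's inequality for positive definite matrices gives
$\prod_i\ip{Pu_i}{u_i}\ge\det P=|\det T|$. Multiplying the $n$ inequalities,
we obtain $\|T\|^n(s/t)^n\ge s^n|\det T|$, which is the first assertion. For
the second, apply it to $T$ and to $T^{-1}$; the determinants cancel in the
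product.
\end{proof}

We now describe the spaces that will form our cubes. Fix a norm $N$ on $\R^n$,
a number $\delta>0$ and nonempty finite sets
$U_1,\dots,U_{2k}\subseteq S^{n-1}$. For $x\in[0,\delta]^k$ put
\[
a_j(x)=\frac{x_j}{2},\qquad a_{k+j}(x)=\frac{\delta-x_j}{2}\qquad(1\le j\le k),
\]
and let $X_x$ be $\R^n$ with the norm
\begin{equation}\label{norm}
\|z\|_x=\max\Big\{N(z),\ \max_{j\le 2k}\ \max_{u\in U_j}\,
e^{a_j(x)}|\ip{z}{u}|\Big\}.
\end{equation}
Observe that $0\le a_j(x)\le\delta/2$ and that
\begin{equation}\label{half}
\max_{j\le2k}\big(a_j(y)-a_j(x)\big)=\tfrac12\|x-y\|_\infty .
\end{equation}

\begin{lemm}
Suppose that each $O\in O(n)$ satisfies at least one of the following.

(a) For every $j\le 2k$ the set $U_j$ contains an orthonormal basis
$u_1,\dots,u_n$ such that $N(Ou_i)\le1$ and $|\ip{Ou_i}{v}|\le e^{-\delta/2}$,
for all $i\le n$ and all $v\in U_l$ with $l\ne j$.

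(b) There are an orthonormal basis $u_1,\dots,u_n$ and $s>0$ such that
$N(z)\ge s|\ip{z}{u_i}|$ for all $z$ and $i$, and
$\prod_i\|Ou_i\|_x\le(se^{-\delta/2})^n$ for all $x\in[0,\delta]^k$.

Then $\log d(X_x,X_y)=\|x-y\|_\infty$ for all $x,y\in[0,\delta]^k$.
\end{lemm}

\begin{proof}
Set $t=\exp(\frac12\|x-y\|_\infty)$, so that $1\le t\le e^{\delta/2}$. By
\eqref{norm} and \eqref{half} we have $\|z\|_y\le t\|z\|_x$ and
$\|z\|_x\le t\|z\|_y$ for all $z$. Hence $d(X_x,X_y)\le t^2$. In view of
Lemma 1 and the symmetry between $x$ and $y$, it remains to check that $X_x$ is
$t$-linked to $X_y$.

Let $O\in O(n)$. In case (b) the given basis and the given $s$ satisfy
Definition 1, because $\|\cdot\|_y\ge N$ and $t\le e^{\delta/2}$. In case (a)
use \eqref{half} to choose $j$ with $e^{a_j(y)-a_j(x)}=t$. Take the basis
contained in $U_j$ that (a) provides, and let $s=e^{a_j(y)}$. Condition 1 of
Definition 1 holds by \eqref{norm}. In the maximum defining $\|Ou_i\|_x$, the
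term $N(Ou_i)$ and the terms coming from $U_l$, $l\ne j$, are at most $1$. The
terms coming from $U_j$ are at most $e^{a_j(x)}$. Therefore
$\|Ou_i\|_x\le e^{a_j(x)}=s/t$ for each $i$, and condition 2 holds as well.
\end{proof}

We shall need the following standard estimate.

\begin{lemm}
If $v\in S^{n-1}$ and $0\le\tau<1$, then
\[
\sigma\{z:\ip{z}{v}\ge\tau\}\le\tfrac12(1-\tau^2)^{(n-1)/2}.
\]
Consequently $\sigma\{z:|z-v|<\theta\}\le\frac12\theta^{n-1}$ for
$0<\theta\le1$.
\end{lemm}

\begin{proof}
If $z\in B$ and $\ip{z}{v}\ge\tau$, then $|z-\tau v|^2\le1-\tau^2$. So the
convex body $\{z\in B:\ip{z}{v}\ge\tau\}$ lies in a half-ball of radius
$\sqrt{1-\tau^2}$ having the same flat base. Surface area is monotone on convex
bodies; subtracting the area of the base gives the first inequality. For the
second take $\tau=1-\theta^2/2$.
\end{proof}

Let $W$ be the group of the $2^nn!$ signed permutation matrices. Recall that a
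norm on $\R^n$ is \underline{1-symmetric} if it is invariant under $W$.

\begin{theo}
Let $c_n=(4^n\,n^{n+1}\,n!)^{-1}$. Let $\delta>0$ and suppose that
$k=\lfloor c_n\delta^{-(n-1)/2}\rfloor\ge1$. Then the cube $[0,\delta]^k$
embeds isometrically in $(\BM_n,\log d)$. The image consists of spaces with
1-symmetric norms.
\end{theo}

\begin{proof}
Put $\theta=2n\sqrt\delta$. The choice of $c_n$ ensures that
\begin{equation}\label{room}
k\,n^2|W|\,\theta^{n-1}\le\tfrac12 .
\end{equation}
In particular $\theta<1$ and $n\delta=\theta^2/(4n)<1/2$.

Let $U_0=\{\pm e_1,\dots,\pm e_n\}$. We first choose sets $U_1,\dots,U_{2k}$,
each the $W$-orbit of an orthonormal basis, so that
\begin{equation}\label{sep}
|u-v|\ge\theta\qquad\text{for }u\in U_j,\ v\in U_l,\quad 0\le l<j\le2k .
\end{equation}
Assume that $U_0,\dots,U_{j-1}$ have been chosen, where $j\le 2k$. Their union
$V$ is $W$-invariant and has at most $2kn|W|$ points. Let $R\in O(n)$ be Haar
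distributed. By Lemma 3 and \eqref{room}, the probability that one of
$Re_1,\dots,Re_n$ is at distance less than $\theta$ from $V$ is at most
$n\cdot2kn|W|\cdot\frac12\theta^{n-1}\le\frac12$. Hence some orthonormal basis
is at distance at least $\theta$ from $V$. So is its $W$-orbit, which we take
as $U_j$.

Set $H=(n+1)\delta/2$ and
\[
N(z)=\max\{|z|,\ e^{H}\|z\|_\infty\}.
\]
The norms \eqref{norm} are then 1-symmetric, and
\begin{equation}\label{crude}
\|z\|_x\le\max\{e^{\delta/2},\ e^H\|z\|_\infty\}\le e^H
\qquad\text{for }z\in S^{n-1}.
\end{equation}
We verify the hypothesis of Lemma 2. Let $O\in O(n)$; there are two cases.

(I) $\|Oe_p\|_\infty\le e^{-n\delta/2}$ for some $p$. By \eqref{crude} we have
$\|Oe_p\|_x\le e^{\delta/2}=e^{H-n\delta/2}$, and $\|Oe_i\|_x\le e^H$ for the
remaining $i$. Thus $\prod_i\|Oe_i\|_x\le(e^He^{-\delta/2})^n$. So (b) holds
with the standard basis and $s=e^H$.

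(II) $\|Oe_i\|_\infty>e^{-n\delta/2}$ for all $i$. Choose $f_i\in U_0$ with
$\ip{Oe_i}{f_i}>e^{-n\delta/2}\ge1-n\delta/2$, so that
$|Oe_i-f_i|^2<n\delta$. If $f_i=\pm f_p$ for some $i\ne p$, then
\[
\sqrt2=|Oe_i\mp Oe_p|<2\sqrt{n\delta}<\sqrt2,
\]
which is absurd. Hence there is $w\in W$ with $we_i=f_i$ for all $i$. By the
Cauchy--Schwarz inequality,
\[
|Oz-wz|\le\Big(\sum_{i=1}^n|Oe_i-f_i|^2\Big)^{1/2}<n\sqrt\delta
\qquad\text{for }z\in S^{n-1}.
\]
Now let $1\le j\le2k$, $u\in U_j$ and $v\in U_l$, where $0\le l\le 2k$ and
$l\ne j$. Since $wu\in U_j$, we get from \eqref{sep} that
$|Ou-v|>n\sqrt\delta$. As $n^2\ge n+1$, it follows that
\[
\ip{Ou}{v}<1-\tfrac12n^2\delta\le1-H\le e^{-H}.
\]
The same is true of $-v\in U_l$, so $|\ip{Ou}{v}|\le e^{-H}$. For $l=0$ this
says that $N(Ou)=1$. For $l\ge1$ it gives $|\ip{Ou}{v}|\le e^{-\delta/2}$.
Since $U_j$ contains an orthonormal basis, (a) holds.

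By Lemma 2, the map $x\mapsto X_x$ is the required embedding.
\end{proof}

For the matching upper bound we use Bronshtein's theorem \cite{B1} in the
following form. For each $n\ge2$ there is $A_n$ such that, for all sufficiently
small $\eta>0$, the convex bodies contained in $B$ can be divided into at most
$\exp(A_n\eta^{-(n-1)/2})$ classes of diameter at most $\eta$ in the Hausdorff
metric.

\begin{cor}
For every $n\ge2$ there are $a_n,b_n,\eps_n>0$ such that
\[
\exp\big(a_n\eps^{-(n-1)/2}\big)\le e_n(1+\eps)\le
\exp\big(b_n\eps^{-(n-1)/2}\big)\qquad\text{for all }0<\eps\le\eps_n .
\]
\end{cor}

\begin{proof}
Apply Theorem 1 with $\delta=\log(1+\eps)\le\eps$. Any two vertices of the cube
are at distance $\delta$, so their images form a $(1+\eps)$-equilateral set. It
has $2^k$ elements, where $k\ge\lfloor c_n\eps^{-(n-1)/2}\rfloor$. This proves
the lower bound.

Conversely, consider any $(1+\eps)$-separated set, with $\eps\le1$ small. By
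John's theorem its members have unit balls $K$ satisfying
$\frac1nB\subseteq K\subseteq B$. If two such bodies $K,L$ are within Hausdorff
distance $\eta=\eps/(3n)$, then $K\subseteq L+\eta B\subseteq(1+\eps/3)L$, and
likewise $L\subseteq(1+\eps/3)K$. Their Banach--Mazur distance is then at most
$(1+\eps/3)^2<1+\eps$. So each of Bronshtein's classes contains at most one of
these bodies, and the upper bound follows.
\end{proof}

\begin{cor}
Every metric space $(M,\rho)$ with $m\ge2$ points and diameter at most
$(c_n/m)^{2/(n-1)}$ embeds isometrically in $(\BM_n,\log d)$. In particular,
for each fixed $n\ge2$, every finite metric space embeds in $\BM_n$ once its
metric is multiplied by a sufficiently small constant.
\end{cor}

\begin{proof}
Let $\delta=(c_n/m)^{2/(n-1)}$. The Fr\'echet map
$p\mapsto(\rho(p,q))_{q\in M}$ is an isometry of $M$ into $[0,\delta]^m$, and
Theorem 1 applies with $k=m$.
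\end{proof}

\noindent\textbf{Remarks 1} (1) For fixed $n$, the dimension $k$ in Theorem 1
is optimal up to a constant factor. Indeed, an isometric copy of $[0,\delta]^k$
contains an $e^\delta$-equilateral set of size $2^k$, to which Corollary 1
applies.\\
(2) The proof shows that the order in Corollary 1 is already attained by
1-symmetric norms.\\
(3) Corollary 1 also holds in the compactum of all convex bodies in $\R^n$,
with the affine Banach--Mazur distance. On symmetric bodies this distance
coincides with $d$, as one sees by passing to difference bodies, so the lower
bound carries over. The proof of the upper bound did not use symmetry.

\section*{Equilateral sets at a prescribed distance}

Because $c_n$ is very small, Theorem 1 concerns distances close to $1$. To
reach larger distances we give up 1-symmetry and let each $U_j$ consist of
several independent random bases. We shall see that alternative (a) of Lemma 2
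can then be arranged for all orthogonal maps at once.

We use the usual volume estimate: for $0<\eta\le1$, any subset of the unit ball
of an $m$-dimensional normed space contains an $\eta$-net with at most
$(3/\eta)^m$ points.

\begin{theo}
Let $n\ge2$ and $r>1$. Put
\[
q=\Big(\frac r{r-1}\Big)^{(n-1)/2},\qquad L=\log\frac{6nr}{r-1},\qquad
k=\Big\lfloor\frac{q}{24\,n^4L}\Big\rfloor ,
\]
and suppose that $k\ge1$. Then the cube $[0,\log r]^k$ embeds isometrically in
$(\BM_n,\log d)$. In particular $e_n(r)\ge2^k$.
\end{theo}

\begin{proof}
We apply Lemma 2 with $\delta=\log r$ and $N=|\cdot|$. Set
\[
\tau=e^{-\delta/2}=r^{-1/2},\qquad \beta=1-\tau^2=\frac{r-1}{r},\qquad
\eta=\frac{\beta}{2n}.
\]
Thus $q=\beta^{-(n-1)/2}$ and $L=\log(6n/\beta)>2$. If $r\ge n$, then
$q\le\sqrt e$ and $k=0$. So $r<n$, and therefore $\tau>n^{-1/2}>\eta$. Since
$1-(\tau-\eta)^2\le\beta+2\eta=\beta(1+1/n)$, Lemma 3 gives
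\begin{equation}\label{cap}
\sigma\{z:|\ip{z}{v}|\ge\tau-\eta\}\le
\big(\beta(1+1/n)\big)^{(n-1)/2}\le\frac2q\qquad(v\in S^{n-1}).
\end{equation}

Let $\mathcal N\subseteq O(n)$ be an $\eta$-net for the Euclidean operator
norm, with $|\mathcal N|\le(6n/\beta)^{n^2}$. Put
$m=\lceil(n^2+n)L/\log2\rceil$. From $n\ge2$ and $L>2$ we get $m\le3n^2L$, and
hence
\begin{equation}\label{few}
\frac{4n^2km}{q}\le\frac12 .
\end{equation}
Also $2k\le q<(6n/\beta)^n$, so that
\begin{equation}\label{union}
2k\,|\mathcal N|<(6n/\beta)^{n^2+n}\le2^m .
\end{equation}

Choose $2km$ independent Haar distributed orthonormal bases, divide them into
$2k$ groups of $m$, and let $U_j$ be the union of the bases in the $j$-th
group. Given $O\in\mathcal N$ and $j\le2k$, call a basis of the $j$-th group
\underline{bad} for $O$ if
\[
|\ip{Ou}{v}|\ge\tau-\eta
\]
for some vector $u$ of this basis and some $v\in\bigcup_{l\ne j}U_l$.

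Condition on all groups except the $j$-th. They contain at most $2kmn$ vectors.
For each vector $u$ of a basis in the $j$-th group, $Ou$ has distribution
$\sigma$. By \eqref{cap} and \eqref{few}, a given basis of this group is bad
for $O$ with conditional probability at most
$n\cdot2kmn\cdot(2/q)\le\frac12$. These $m$ events are conditionally
independent, so all of them occur with probability at most $2^{-m}$. By
\eqref{union} we can therefore fix the bases so that, for every
$O\in\mathcal N$ and every $j$, some basis of the $j$-th group is not bad for
$O$.

Now let $O\in O(n)$ and $j\le2k$ be arbitrary. Pick $O'\in\mathcal N$ within
distance $\eta$ of $O$, and a basis $u_1,\dots,u_n$ of the $j$-th group which
is not bad for $O'$. For $v\in U_l$ with $l\ne j$ we have
\[
|\ip{Ou_i}{v}|\le|\ip{O'u_i}{v}|+\eta<\tau=e^{-\delta/2}.
\]
Moreover $N(Ou_i)=1$. Hence condition (a) of Lemma 2 holds for every $O$, and
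we obtain the embedding. The images of the vertices of the cube form an
$r$-equilateral set.
\end{proof}

\begin{cor}
\begin{enumerate}
\item For every fixed $r>1$,
\[
\liminf_{n\to\infty}\frac{\log\log e_n(r)}{n}\ge\frac12\log\frac r{r-1}.
\]
\item If $2\le r\le n/(100\log n)$, then
$e_n(r)\ge\exp\big(\exp\big(\frac{n}{8r}\big)\big)$.
\item There is an absolute constant $C$ with the following property. If
$r\ge2$, $m\ge2$ and $n\ge Cr\log(rm)$, then every metric space with $m$ points
and diameter at most $\log r$ embeds isometrically in $(\BM_n,\log d)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) is immediate from Theorem 2.

(2) We have $q\ge\exp(\frac{n-1}{2r})\ge\exp(\frac n{4r})$ and
$24n^4L\le24n^4\log(12n)\le n^{12}$. The hypothesis gives
$\frac n{8r}\ge12.5\log n$, and in particular $n\ge9$. Hence
\[
k\ge\sqrt n\,\exp\Big(\frac n{8r}\Big)-1\ge2\exp\Big(\frac n{8r}\Big).
\]
The assertion follows because $2\log2>1$.

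(3) If $C$ is large enough, then $r\le n/(100\log n)$ and
$\exp(\frac n{8r})\ge m$. By the proof of (2) we have $k\ge m$, and the
Fr\'echet map can be used as in Corollary 2.
\end{proof}

To see how close Theorem 2 is to the truth, we use the following result of
Nasz\'odi, Nazarov and Ryabogin \cite{NNR}. There is an absolute constant $A$
such that, for every convex body $K\subseteq\R^n$ with centroid at the origin
and every $0<\gamma<1/2$, some polytope $P$ with at most $A^n\gamma^{-(n-1)/2}$
vertices satisfies $(1-\gamma)K\subseteq P\subseteq K$.

\begin{theo}
There are absolute constants $C,\eps_0>0$ such that, for all $n\ge2$ and
$0<\eps\le\eps_0$,
\[
\frac{\eps^{-(n-1)/2}}{144\,n^5\log(3/\eps)}\ \le\ \log e_n(1+\eps)\ \le\
C^n\,\eps^{-(n-1)/2}\log(3/\eps).
\]
\end{theo}

\begin{proof}
Take $r=1+\eps\le2$ in Theorem 2. Then $q\ge\eps^{-(n-1)/2}$ and
$L\le\log(12n/\eps)\le2n\log(3/\eps)$. Thus $k\ge\lfloor D\rfloor$, where
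\[
D=\frac{\eps^{-(n-1)/2}}{48\,n^5\log(3/\eps)} .
\]
Choose $\eps_0\le1$ so small that $\eps^{-(n-1)/4}\ge48n^5$ and
$\eps^{-1/4}\ge\log(3/\eps)$ for all $n\ge2$ and $\eps\le\eps_0$. Then $D\ge1$,
so $k\ge D/2$ and $\log e_n(1+\eps)\ge k\log2\ge D/3$. This is the lower bound.

We prove the upper bound for every $(1+\eps)$-separated set $S$ and every
$\eps\le1$. Let $\gamma=\eps/10$. By John's theorem, represent each member of
$S$ by a symmetric body $K$ with $B\subseteq K\subseteq nB$. Choose a polytope
$P_K$ with $(1-\gamma)K\subseteq P_K\subseteq K$ and with at most
$V=\lfloor A^n\gamma^{-(n-1)/2}\rfloor$ vertices. List these vertices, with
repetitions if necessary, as a sequence of length $V$. Fix a Euclidean
$\gamma$-net of $nB$ with at most $(3n/\gamma)^n$ points, and replace each term
of the sequence by a nearest point of the net.

Suppose that $K$ and $K'$ produce the same sequence. Then
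\[
(1-\gamma)K\subseteq P_K\subseteq P_{K'}+2\gamma B\subseteq(1+2\gamma)K',
\]
and the same holds with $K$ and $K'$ interchanged. Their distance is therefore
at most
\[
\Big(\frac{1+2\gamma}{1-\gamma}\Big)^2\le\Big(1+\frac\eps3\Big)^2<1+\eps .
\]
So distinct members of $S$ produce distinct sequences, and
$\log|S|\le Vn\log(30n/\eps)$. This is at most
$C^n\eps^{-(n-1)/2}\log(3/\eps)$ for a suitable absolute constant $C$.
\end{proof}

\noindent\textbf{Remarks 2} (1) An $r$-equilateral set is $(1+\eps)$-separated
for $\eps=\min\{r-1,1\}$. So the last proof and Corollary 3(1) show that
$\log\log e_n(r)$ is of order $n$ for each fixed $r>1$. For separated sets the
corresponding statement is Pisier's theorem \cite{P}.\\
(2) The norms constructed in Theorem 2 satisfy
$|z|\le\|z\|_x\le\sqrt r\,|z|$. Thus our $r$-equilateral sets lie within
distance $\sqrt r$ of $\ell_2^n$. By the triangle inequality, no smaller ball
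of $\BM_n$ contains even two spaces at distance $r$.

\medskip
We have not been able to decide the following.

\medskip
\underline{Questions.}
\begin{enumerate}
\item The diameter of $\BM_n$ for the distance $d$ is of order $n$, see
\cite{G}. How large is $e_n(r)$ when $r$ is proportional to $n$?
\item Is the lower bound of Corollary 3(1) the exact rate of growth of
$\log\log e_n(r)$?
\end{enumerate}

\end{document}
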